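\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ad}{ad}

\title{Closed geodesics on the leaf stacks of minimal Riemannian foliations}
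\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous montrons que tout feuilletage riemannien complet \`a feuilles denses, de codimension impaire ou \'egale \`a deux, poss\`ede une g\'eod\'esique transverse ferm\'ee. Dans toute autre codimension nous construisons un contre-exemple, sur une vari\'et\'e non compacte, et nous d\'eterminons les g\'eom\'etries transverses pour lesquelles il en existe un.\\
{\bf Abstract.} We show that a complete Riemannian foliation with dense leaves has a closed transverse geodesic if its codimension is odd or equal to two. In every other codimension we construct a counterexample, on a non-compact manifold, and we determine the transverse geometries for which one exists. In particular the Lyusternik--Fet theorem fails for compact Riemannian stacks that are not separated.
\end{quote}

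\section{Introduction}

Every closed Riemannian manifold of positive dimension carries a closed geodesic, by the theorem of Lyusternik and Fet \cite{LF}. Geodesics make sense on considerably more general objects, such as orbifolds, leaf spaces of Riemannian foliations and Riemannian stacks \cite{dHdM}, and one can ask how much of the theorem survives there.

Most of the work so far concerns orbifolds. Guruprasad and Haefliger \cite{GH} set up the loop space theory and proved existence for compact orbifolds that are not developable, or whose fundamental group is finite or has an element of infinite order. Alexandrino and Javaloyes \cite{AJ} studied orbifolds arising as leaf spaces of singular Riemannian foliations with closed leaves. Lange and Zwickler \cite{LZ} proved existence on all compact orbifolds of odd dimension. In even dimensions from four on the problem is open, and it is not obvious whether parity is a feature of the problem or only of the method.

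Orbifolds are the leaf spaces of Riemannian foliations with compact leaves. This paper deals with the opposite extreme, that of \emph{minimal} Riemannian foliations, in which every leaf is dense. We know of no earlier existence theorem in this setting. The leaf stack is compact, since any small transverse ball meets every leaf, but it is not separated. This defeats the usual variational argument: a sequence of loops may converge to a geodesic that is closed up only by a \emph{limit} of holonomy transformations.

We give a complete answer for this class. Closed geodesics always exist when the codimension is odd or two, which are the dimensions in which the orbifold problem has been solved. In each of the remaining codimensions they can fail to exist. More precisely, the transverse geometry of a counterexample has to be a nilpotent group with an isotropy representation of a special kind, and we identify exactly which such geometries occur.

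The existence proof looks for an \emph{open} set of transverse Killing fields with a geodesic orbit, since density then puts the flow of one of them in the holonomy pseudogroup. That a homogeneous space has at least one such field is a theorem of Kowalski and Szenthe \cite{KS}, but one field is not enough here. The Lie algebras that resist the first step of the argument belong to groups with a dense set of compact elements, which were studied by Kabenyuk \cite{Kab}. The mechanism behind the counterexamples is due to Bass \cite{Bass}, who found an unbounded group of Euclidean isometries each of whose elements has a fixed point. We extend it using the work of Deligne and Sullivan \cite{DS} and Borel \cite{Bor} on free subgroups of compact groups.

Our results do not settle the problem for orbifolds, nor for foliations whose leaves are neither closed nor dense. The existence theorem applies to closed manifolds, but the counterexamples live on complete non-compact ones, and we do not know if any exists on a closed manifold.

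The rest of the paper is arranged as follows.
\begin{itemize}
\item Section 2---Recalls closed geodesics of a foliation, and the transverse model of a minimal Riemannian foliation.
\item Section 3---We reduce the existence of closed geodesics to a question about adjoint orbits.
\item Section 4---Shows that regular adjoint orbits are closed in any real Lie algebra.
\item Section 5---We prove existence for all transverse models outside an explicit exceptional class. This is the first of two main results.
\item Section 6---We construct foliations with no closed geodesic, and obtain the second main result, a characterisation of their transverse models.
\end{itemize}

\section{Background and preliminaries}

\subsection{Foliations and closed geodesics}

Throughout, $\cF$ is a foliation of codimension $q\geq 1$ on a connected manifold $M$, equipped with a complete bundle-like metric. We call this a \emph{complete Riemannian foliation}; every Riemannian foliation of a closed manifold gives an example. The holonomy pseudogroup $\cH$ acts by local isometries on a $q$-dimensional Riemannian manifold $T$, and its groupoid of germs presents the leaf stack. A standard reference is \cite{Mol}.

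A loop in the leaf stack is a finite string of paths in $T$ joined by elements of $\cH$, which leads to the following definition (cf.~\cite{GH}).

\begin{definition}
A \emph{closed geodesic} of $\cF$ consists of unit speed geodesics $c_i\colon[0,\ell_i]\to T$ with $\ell_i>0$, and elements $h_i\in\cH$, indexed by $i\in\mathbb{Z}/m$, such that
\[
dh_i\big(\dot c_i(\ell_i)\big)=\dot c_{i+1}(0).
\]
Its \emph{length} is $\sum_i\ell_i$.
\end{definition}

Existence of a closed geodesic depends only on the equivalence class of the pseudogroup. In terms of $M$, we are asking for a geodesic segment perpendicular to the leaves, whose final velocity is taken to its initial velocity by holonomy along a leaf.

\begin{example}\label{eg:developable}
Suppose $\cH$ is generated by a group $\Gamma$ of isometries of a complete manifold $N$. Moving the segments $c_i$ by products of the $h_i$, we can assemble them into one geodesic. Thus a closed geodesic exists precisely when there are a unit speed geodesic $c\colon\RR\to N$, a number $\ell>0$ and $\gamma\in\Gamma$ with $\gamma c(t)=c(t+\ell)$. The element $\gamma$ is allowed to be the identity.
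\end{example}

\subsection{The transverse model}

We write $\varphi^X_t$ for the flow of a vector field $X$, and $\varphi^X$ for $\varphi^X_1$. The $C^1$-closure of $\cH$ is a Lie pseudogroup, and we need the following part of its structure theory; see \cite{Sal}, \cite{Hae} and \cite[Appendix D]{Mol}.

\begin{theorem}[Molino, Salem]\label{thm:structure}
Let $\cF$ be a minimal complete Riemannian foliation and $o\in T$. On a small connected neighbourhood $U$ of $o$, the vector fields whose local flows lie in the closure of $\cH$ form a finite-dimensional Lie algebra $\fg$ of Killing fields, with these properties.
\begin{enumerate}
\item Evaluation $\fg\to T_oU$ is surjective.
\item Its kernel $\fk$ generates a compact connected subgroup $K\subset SO(T_oU)$.
\item There are neighbourhoods $U'$ of $o$ and $\Omega$ of $0\in\fg$ such that the $X\in\Omega$ with $\varphi^X|_{U'}\in\cH$ are dense in $\Omega$.
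\end{enumerate}
\end{theorem}

By a \emph{model} we mean a pointed Riemannian manifold $(U,o)$, considered near $o$, with a Lie algebra $\fg$ of Killing fields having properties 1 and 2. We attach to it the positive semi-definite quadratic form
\[
Q(X)=|X(o)|^2
\]
on $\fg$, whose kernel is $\fk$, and the group $A\subset GL(\fg)$ generated by the $e^{\ad Y}$, $Y\in\fg$. An \emph{orbit} in $\fg$ will mean an $A$-orbit.

A Killing field is determined by its 1-jet, so $\fg$ embeds in $T_oU\oplus\mathfrak{so}(T_oU)$ and inherits an inner product. The group $K$ acts orthogonally on $\fg$, as the subgroup of $A$ generated by $\ad\fk$. Hence for $0\neq Y\in\fk$ the operator $\ad Y$ is skew. It is also non-zero, because it induces the isotropy action of $Y$ on $\fg/\fk\simeq T_oU$. In particular it is never nilpotent.

\begin{lemma}\label{lem:proper}
The restriction of $Q$ to a closed orbit is proper.
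\end{lemma}

\begin{proof}
Otherwise the orbit contains a sequence $X_j$ with $Q(X_j)$ bounded and $\|X_j\|\to\infty$. A subsequence of $X_j/\|X_j\|$ converges to a unit vector $Y$ with $Q(Y)=0$, so $Y\in\fk$. All the $\ad X_j$ have the same eigenvalues, and therefore $\ad Y$ is nilpotent. This is impossible.
\end{proof}

We shall twice use the following consequence of Sard's theorem. If a smooth map from a second countable manifold to a vector space is nowhere a submersion, then its image is null and $\sigma$-compact, and hence meagre.

\section{Construction of closed geodesics from Killing fields}\label{sec:killing}

In this section $\fg$ comes from a minimal complete Riemannian foliation $\cF$.

Call $X\in\fg$ \emph{geodesic} if $Q(X)>0$ and $X$ is a critical point of $Q$ on its orbit. To explain the name, recall that $(\varphi^Y)^*X=e^{\ad Y}X$ near $o$, for small $Y\in\fg$. As $\varphi^Y$ is an isometry,
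\[
|X(\varphi^Y(o))|^2=Q(e^{\ad Y}X).
\]
The points $\varphi^Y(o)$ fill a neighbourhood of $o$, so $X$ is geodesic exactly when $o$ is a critical point of $|X|^2$ with positive value. The flow of $X$ preserves $|X|^2$, and $\nabla_XX=-\frac12\operatorname{grad}|X|^2$, so the integral curve through $o$ is then a non-constant geodesic. Likewise $e^{-\ad Y}X$ has a non-constant geodesic integral curve through $\varphi^Y(o)$.

We will also need to work in an ideal of $\fg$.

\begin{definition}
An ideal $\fs\subset\fg$ is \emph{approximable} if there are neighbourhoods $U_\fs$ of $o$ and $\Omega_\fs$ of $0\in\fs$ such that the $X\in\Omega_\fs$ with $\varphi^X|_{U_\fs}\in\cH$ are dense in $\Omega_\fs$.
\end{definition}

\begin{lemma}\label{lem:derived}
Both $\fg$ and $[\fg,\fg]$ are approximable.
\end{lemma}

\begin{proof}
For $\fg$ this is part 3 of Theorem~\ref{thm:structure}. Let $G$ be the simply connected group of $\fg$, acting locally near $o$ so that $\exp X$ acts as $\varphi^X$. Let $G'$ be its commutator subgroup, which is closed. Choose a basis $[X_i,Y_i]$, $1\leq i\leq m$, of $[\fg,\fg]$, and consider the product of commutators
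\[
\Psi(t)=\prod_{i=1}^m\Big(\exp\big(\operatorname{sgn}(t_i)|t_i|^{1/2}X_i\big),\ \exp\big(|t_i|^{1/2}Y_i\big)\Big)\in G'.
\]
This is continuous in $t\in\RR^m$, and $\log\Psi(t)=\pm\sum t_i[X_i,Y_i]+O(|t|^{3/2})$. By Brouwer's theorem, $\Psi$ takes each neighbourhood of $0$ onto a neighbourhood of $1$ in $G'$.

Thus every element of $G'$ close to $1$ is a product of $m$ commutators of elements of $G$ close to $1$. Approximate these $2m$ elements by ones whose restrictions to $U'$ lie in $\cH$. The resulting product lies in $G'$ and approximates the given element. On a fixed smaller neighbourhood of $o$ it is a composite of $4m$ elements of $\cH$, and so belongs to $\cH$.
\end{proof}

For an ideal $\fs$, let $\cG(\fs)$ be the set of geodesic elements lying in $\fs$. This is a $\sigma$-compact set, invariant under multiplication by positive scalars.

\begin{proposition}\label{prop:criterion}
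If $\fs$ is approximable and $A\cdot\cG(\fs)$ is not meagre in $\fs$, then $\cF$ has closed geodesics of arbitrarily small length.
\end{proposition}

\begin{proof}
Take a compact ball $B$ about $0\in\fg$, small enough that $\varphi^Y(o)\in U_\fs$ for $Y\in B$. The set $V=\{e^{-\ad Y}\mid Y\in B\}$ is a compact neighbourhood of the identity in $A$, so countably many left translates of it cover $A$. It follows that $V\cdot\cG(\fs)$ is not meagre in $\fs$. Being $\sigma$-compact it has non-empty interior, and by scaling this interior meets every neighbourhood of $0$.

We can therefore find arbitrarily small $X\in V\cdot\cG(\fs)$ with $\varphi^X|_{U_\fs}\in\cH$. Such an $X$ has a non-constant geodesic integral curve $c(t)=\varphi^X_t(x)$, $0\leq t\leq1$, starting at some $x=\varphi^Y(o)$ with $Y\in B$. Since $d\varphi^X(\dot c(0))=\dot c(1)$, the curve $c$ and the inverse of $\varphi^X$ form a closed geodesic of length $|X(x)|$.
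\end{proof}

\section{Adjoint orbits of regular elements}

To find geodesic elements we want to minimise $Q$ on an orbit, and for this the orbit should be closed. Not all orbits are, as the Lie algebra of the affine group of the line shows.

The \emph{nilspace} of $X$ is the generalised kernel of $\ad X$. One says that $X$ is \emph{regular} if its nilspace $\fh$ has the least possible dimension. Regular elements form an open dense set. For such an element $\fh$ is a nilpotent subalgebra, and the Fitting decomposition $\fg=\fh\oplus\fm$ of $\ad X$ is preserved by $\ad\fh$ \cite[Chapter VII]{Bou}. We include a proof of the next statement, since we need it without any assumption that $\fg$ is algebraic.

\begin{proposition}\label{prop:closed}
In a finite-dimensional real Lie algebra, the orbit of a regular element is a closed submanifold.
\end{proposition}

We rely on two standard facts about linear groups. The derived algebra of a linear Lie algebra is algebraic \cite[\S7]{BorLAG}, and a connected unipotent linear group has closed orbits \cite[Theorem 3.1.4]{CG}.

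\begin{proof}
Let $X$ be regular, with nilspace $\fh$ and orbit $\cO$. We first show that $\cO$ is semialgebraic. As $\fm=[X,\fm]$ we have $\fg=[\fg,\fg]+\fh$. So $A=A'H$, where $A'$ and $H$ are the connected subgroups generated by $\ad[\fg,\fg]$ and $\ad\fh$. The group $A'$ is the identity component of a real algebraic group, and hence is semialgebraic. Since $\fh$ is nilpotent, $H\cdot X=\{e^{\ad Y}X\mid Y\in\fh\}$ is the image of a polynomial map. Therefore $\cO=A'\cdot(H\cdot X)$ is semialgebraic, by the Tarski--Seidenberg theorem.

A non-empty semialgebraic set is locally closed at some point. By homogeneity $\cO$ is locally closed everywhere, so it is an embedded submanifold.

Now let $X_1$ lie in the closure of $\cO$. The characteristic polynomial of $\ad$ is constant on this closure, so $X_1$ is regular. Denote its Fitting decomposition by $\fg=\fh_1\oplus\fm_1$, and let $H_1$ be the group generated by $\ad\fh_1$.

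We claim that $\cO\cap\fh_1$ is closed. The nilspace of any $Z\in\cO\cap\fh_1$ contains $\fh_1$, and equals it because $Z$ is regular. Hence $\ad Z$ is invertible on $\fm_1$, and
\[
T_Z\cO=[\fg,Z]=[\fh_1,Z]\oplus\fm_1 .
\]
So $\cO$ is transverse to $\fh_1$, and the $H_1$-orbits in $\cO\cap\fh_1$ are open, that is, they are its connected components. There are finitely many of these because the intersection is semialgebraic. Each is closed, because $H_1$ acts unipotently on $\fh_1$. This proves the claim.

Finally, the action map $A\times\fh_1\to\fg$ is a submersion at $(1,X_1)$. A sequence in $\cO$ converging to $X_1$ can thus be written, from some point on, as $a_jZ_j$ with $Z_j\in\fh_1$ and $Z_j\to X_1$. The $Z_j$ lie in $\cO\cap\fh_1$, and so does their limit $X_1$.
\end{proof}

\section{Existence of closed geodesics}

We now single out the models for which Proposition~\ref{prop:criterion} will not apply.

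\begin{definition}\label{def:exceptional}
A model is \emph{exceptional} if $\fg=\fk\oplus\fn$ for a nilpotent ideal $\fn$, and a maximal abelian subalgebra of $[\fk,\fk]$ centralises no non-zero element of $\fn$.
\end{definition}

The second condition says that zero is not a weight of $\fn\simeq T_oU$, as a representation of the semisimple part of $K$. It forces $q=\dim\fn$ to be even. It also forces $[\fk,\fk]\neq0$, and since $\fk\subset\mathfrak{so}(q)$ we must have $q\geq4$.

\begin{example}\label{eg:euclid}
Euclidean space $\RR^q$ with its full algebra $\mathfrak{so}(q)\ltimes\RR^q$ of Killing fields is exceptional for every even $q\geq4$. So is $\mathbb{C}^2$ with the algebra $\mathfrak{su}(2)\ltimes\mathbb{C}^2$.
\end{example}

The argument has two steps. The first uses generic elements of $\fg$ to produce the splitting.

\begin{proposition}\label{prop:split}
Suppose $A\cdot\cG(\fg)$ is meagre in $\fg$, and let $\fn$ be the nilradical of $\fg$. Then $\fg=\fk\oplus\fn$, and $\ad X$ is invertible on $\fn$ for some $X\in\fk$.
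\end{proposition}

\begin{proof}
Let $R$ be the set of regular elements whose orbit contains no geodesic element. By assumption $R$ is comeagre. Let $\cO$ be an orbit in $R$. By Proposition~\ref{prop:closed} and Lemma~\ref{lem:proper}, $Q$ is a proper non-negative function on the connected manifold $\cO$, and it has no positive critical value. Its minimum is therefore zero.

Moreover the gradient flow retracts $\{Q\leq b\}$ onto $\{Q\leq a\}$ whenever $0<a<b$. Any path in $\cO$ lies in some sublevel set, so each $\{Q\leq a\}$ is compact and connected. Intersecting these nested sets we find that
\begin{equation}\label{eq:connected}
\cO\cap\fk\ \text{ is non-empty and connected.}
\end{equation}

Choose a maximal abelian subalgebra $\ft\subset\fk$. Every element of $\fk$ is $K$-conjugate into $\ft$, so $A\cdot\ft$ contains $R$ and is not meagre. The action map $A\times\ft\to\fg$ is then a submersion somewhere, which means that $\fg=[\fg,X_0]+\ft$ for some $X_0\in\ft$. As $\ad X_0$ is skew, its nilspace is exactly $\ft$. Now fix $X\in R\cap\ft$, with orbit $\cO$. Since $X$ is regular, its centraliser in $\fg$ is also $\ft$.

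No non-zero element of $\fk$ is $\ad$-nilpotent, so $\fk\cap\fn=0$. In particular $\ad X$ is invertible on $\fn$. We identify $\fk$ with its image in $\bar\fg=\fg/\fn$, and it remains to show that this image is everything.

The algebra $\bar\fg$ is reductive, because the bracket of $\fg$ with its radical lies in $\fn$. The eigenvalues of $\ad Y$ are purely imaginary for $Y$ in the dense set $A\cdot\ft$, and hence for all $Y\in\fg$. So the Killing form of $[\bar\fg,\bar\fg]$ is negative definite, and $\bar\fg$ is a compact Lie algebra. As $\ad X$ is semisimple, the centraliser of $X$ in $\bar\fg$ is again $\ft$. Thus $\ft$ is maximal abelian in $\bar\fg$, and $X$ has trivial stabiliser in the Weyl group $W$ of $(\bar\fg,\ft)$. Let $W_\fk\subset W$ be the Weyl group of $(\fk,\ft)$.

We show next that $wX\in\cO$ for each $w\in W$. Since $w$ is induced by an inner automorphism of $\bar\fg$, we have $wX+\nu\in\cO$ for some $\nu\in\fn$. Let $\fn=\fn^1\supset\fn^2\supset\cdots$ be the lower central series. The operator $\ad\nu$ vanishes on each $\fn^j/\fn^{j+1}$. So $\ad(wX)$ has the same eigenvalues on $\fn$ as $\ad(wX+\nu)$, and these are the eigenvalues of $\ad X$. Hence $\ad(wX)$ is invertible on each $\fn^j$. If $\nu\in\fn^j$, choose $Y\in\fn^j$ with $[wX,Y]=\nu$. Then
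\[
e^{\ad Y}(wX+\nu)\in wX+\fn^{j+1},
\]
and after finitely many such steps we reach $wX$.

On the other hand, $\cO\cap\ft$ is finite. Indeed the weights of $\ft$ on $\fg$ separate the points of $\ft$, and on $\cO\cap\ft$ they take values among the eigenvalues of $\ad X$. So $\cO\cap\fk$ is a finite union of $K$-orbits, and by \eqref{eq:connected} it is a single one. This gives $\cO\cap\ft=W_\fk X$, and consequently $W=W_\fk$.

Every reflection in a Weyl group is the reflection in a root. So each root of $\bar\fg$ is proportional to a root of $\fk$. The root system of $\bar\fg$ is reduced, so $\fk$ contains all its root spaces as well as $\ft$. Therefore $\fk=\bar\fg$.
\end{proof}

The second step passes to the derived algebra. It accounts for cases like the Euclidean plane, where a generic isometry is a rotation but commutators are translations.

\begin{proposition}\label{prop:weights}
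Suppose $A\cdot\cG(\fg)$ is meagre in $\fg$ and the model is not exceptional. Then $A\cdot\cG(\fs)$ is comeagre in $\fs=[\fg,\fg]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:split} we have $\fg=\fk\oplus\fn$ and $\fs=[\fk,\fk]\oplus\fn$. The group $A$ is the product of the compact group $K$ and the normal unipotent group $e^{\ad\fn}$, so now \emph{every} orbit is closed. By Lemma~\ref{lem:proper}, an orbit which misses $\fk$ contains a point where $Q$ attains a positive minimum, and this point is geodesic.

Let $\ft'$ be maximal abelian in $[\fk,\fk]$. The elements of $\fs$ whose orbits meet $\fk$ form the set $A\cdot\ft'$, and it suffices to show that this is meagre in $\fs$. As the model is not exceptional, $\ft'$ centralises some non-zero $v\in\fn$. For $X\in\ft'$, the image of the derivative of $A\times\ft'\to\fs$ at $(1,X)$ is $[\fg,X]+\ft'$. If $v=[Y,X]+Z$ with $Z\in\ft'$, then $[Y,X]$ lies in both the image and the kernel of the skew operator $\ad X$. So $v=Z\in\fk\cap\fn$, which is absurd. By equivariance the map is nowhere a submersion, and its image is meagre.
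\end{proof}

Combining Lemma~\ref{lem:derived} and Proposition~\ref{prop:criterion} with Proposition~\ref{prop:weights}, we arrive at the first main result.

\begin{theorem}\label{thm:existence}
A minimal complete Riemannian foliation whose model is not exceptional has closed geodesics of arbitrarily small length. This is always the case if the codimension is odd or equal to two.
\end{theorem}

The theorem also covers, in any codimension, the foliations with $\fk$ abelian. These include all minimal Lie foliations of closed manifolds, with any left-invariant transverse metric.

\section{Foliations without closed geodesics}

Fix an exceptional model $\fg=\fk\oplus\fn$. Let $N$ be the simply connected nilpotent group of $\fn$, on which $K$ acts by automorphisms, and put $G=N\rtimes K$. The form $Q$ defines a $G$-invariant metric on $N=G/K$, and $G$ is closed in the isometry group. A transitive Lie algebra of vector fields is determined locally by its isotropy subalgebra, so a neighbourhood of $o$ in $U$ is isometric to an open subset of $N$. We call $N$ the \emph{model space}.

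Our aim is to find a dense subgroup of $G$ whose non-trivial elements translate no geodesic. The obstruction to translating one is conservation of momentum.

\begin{lemma}\label{lem:momentum}
If $\gamma\in G$ satisfies $\gamma c(t)=c(t+\ell)$ for a unit speed geodesic $c$ in $N$, then the adjoint action of $\gamma$ on $\fn$ has $1$ as an eigenvalue.
\end{lemma}

\begin{proof}
Regard $Y\in\fn$ as a Killing field on $N$. The number $\mu(Y)=\langle Y(c(t)),\dot c(t)\rangle$ is independent of $t$. These fields span every tangent space, so $\mu\in\fn^*$ is non-zero. Evaluating at $t=\ell$ and at $t=0$ gives $\mu(\gamma_*Y)=\mu(Y)$.
\end{proof}

To avoid this eigenvalue we use the following result from \cite{Bor}.

\begin{theorem}[Borel]\label{thm:borel}
Let $S$ be a connected complex semisimple algebraic group, and $w$ a non-trivial element of the free group of rank $r$. Then the word map $w\colon S^r\to S$ has Zariski dense image.
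\end{theorem}

\begin{lemma}\label{lem:dense}
The group $G$ has a dense subgroup $\Gamma$, free of countably infinite rank, such that no non-trivial element of $\Gamma$ has $1$ as an eigenvalue on $\fn$.
\end{lemma}

\begin{proof}
Let $\Delta(g)=\det(1-\operatorname{Ad}g|_\fn)$, and let $K'$ be the commutator subgroup of $K$. The maximal torus of $K'$ has no zero weight on $\fn$, so $\Delta$ is not identically zero on $K'$. It extends to a regular function on the complexification of $K'$, in which $K'$ is Zariski dense. By Theorem~\ref{thm:borel}, $\Delta\circ w$ is then not identically zero on $(K')^r$, for any non-trivial word $w$ in $r$ letters. Since $\Delta\circ w$ is real analytic on the connected manifold $G^r$, it is non-zero on an open dense subset of $G^r$.

Let $B_1,B_2,\ldots$ be a basis of non-empty open sets for $G$. Applying Baire's theorem to $\prod_iB_i$, we find $g_i\in B_i$ such that $\Delta(w(g_1,\ldots,g_r))\neq0$ for all $r$ and all non-trivial $w$. The $g_i$ form a dense set, and they generate freely because $\Delta(1)=0$.
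\end{proof}

Now take a complete Riemannian surface $\Sigma$ with $\pi_1(\Sigma)\simeq\Gamma$, for instance the plane with an infinite closed discrete set removed and a suitable metric. Form the suspension
\[
M=(\widetilde\Sigma\times N)/\Gamma .
\]
The product metric descends to a complete metric on $M$, which is bundle-like for the foliation by the images of the slices $\widetilde\Sigma\times\{x\}$. The holonomy pseudogroup is generated by the action of $\Gamma$ on $N$. As $\Gamma$ is dense in $G$, the foliation is minimal and its model is the one we started with. By Example~\ref{eg:developable} and Lemma~\ref{lem:momentum}, a closed geodesic of this foliation must have $\gamma=1$. So we have proved

\begin{proposition}\label{prop:example}
If an exceptional model has a model space with no closed geodesic, then it is the model of a minimal complete Riemannian foliation with no closed geodesic.
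\end{proposition}

The hypothesis on the model space cannot be omitted, for the following reason.

\begin{lemma}\label{lem:develop}
Let $\cF$ be a minimal complete Riemannian foliation of $M$ with an exceptional model. Then its holonomy pseudogroup is equivalent to the one generated by the image of a homomorphism $\pi_1(M)\to\operatorname{Isom}(N)$.
\end{lemma}

\begin{proof}
Every orbit of $\cH$ passes arbitrarily close to $o$, so $T$ is locally isometric to $N$. The manifold $N$ is real analytic, complete and simply connected, so isometries between its connected open subsets extend globally. Continuation along paths thus yields a Riemannian submersion $\widetilde M\to N$ defining the lifted foliation, equivariant for a homomorphism $\pi_1(M)\to\operatorname{Isom}(N)$. Since $\widetilde M$ is complete, this submersion is a fibre bundle \cite{Her}. Its fibres are connected because $N$ is simply connected. They are therefore exactly the leaves of the lifted foliation, and the result follows.
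\end{proof}

In particular any closed geodesic of $N$ gives one of $\cF$. Together with Theorem~\ref{thm:existence} and Proposition~\ref{prop:example}, this yields the second main result.

\begin{theorem}\label{thm:classification}
A model occurs for some minimal complete Riemannian foliation without closed geodesics if and only if it is exceptional and its model space has no closed geodesic.
\end{theorem}

Euclidean space has no closed geodesic, so Example~\ref{eg:euclid} gives

\begin{corollary}
Let $q\geq1$. Every minimal complete Riemannian foliation of codimension $q$ has a closed geodesic if and only if $q$ is odd or $q=2$.
\end{corollary}

There is also a sufficient condition which does not mention the codimension.

\begin{corollary}
If $\pi_1(M)$ has no non-abelian free subgroup, then every minimal complete Riemannian foliation of $M$ has a closed geodesic.
\end{corollary}

\begin{proof}
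By Theorem~\ref{thm:existence} it is enough to exclude exceptional models. For such a model, let $\Gamma$ be the image of $\pi_1(M)$ in Lemma~\ref{lem:develop}. The identity component of the closure of $\Gamma$ is $G$, so $\Gamma\cap G$ is dense in $G$. Its image in the non-trivial compact semisimple group $K/Z(K)$ is dense, and hence not virtually solvable. By the Tits alternative \cite{Tits} this image contains a non-abelian free group, which lifts to $\pi_1(M)$.
\end{proof}

\begin{remark}
The leaf stacks $[\RR^q/\Gamma]$ constructed above are connected, flat and \'etale, and a closed ball surjects onto each of them. A proof that compact orbifolds of even dimension have closed geodesics must therefore use more than completeness and cocompactness, such as properness of the groupoid.

It would be interesting to know whether a minimal Riemannian foliation of a \emph{closed} manifold can fail to have a closed geodesic. By Theorem~\ref{thm:classification} and Lemma~\ref{lem:develop}, it would have to be defined by a group of isometries of a nilpotent group of even dimension at least four. The first case to decide is that of dense subgroups of $SU(2)\ltimes\mathbb{C}^2$ containing no non-trivial translation.
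\end{remark}

\end{document}
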